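\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\rE}{{\mathrm E}}
\newcommand{\rP}{{\mathrm P}}
\newcommand{\X}{{\mathbf X}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\db}{\,d^{\dagger}\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Nonlinear parabolic SPDEs involving Dirichlet operators and rough noise}
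\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider SPDEs with a time-dependent Dirichlet operator, a monotone drift
of arbitrary growth and a multiplicative noise which need not be of trace
class. We prove existence, uniqueness and regularity of solutions under a
logarithmic strengthening of Dalang's condition. For L\'evy and divergence
form operators and positively correlated homogeneous noise this condition is
also necessary. The main tool is a maximal inequality for stochastic
convolutions along the paths of the associated Markov process.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{fwd}
du(t)=(A_tu+f(t,x,u))\,dt+g(t,x,u)\,d\beta_t+\sigma(t,x,u)\,dW_t,
\quad u(0)=\varphi .
\end{equation}
The operators $A_t$ come from a family of regular, possibly nonsymmetric,
Dirichlet forms on $H=L^2(E;m)$ with common domain $V$. They may be local or
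nonlocal. The noise has two parts. In the first, $\beta=(\beta^k)$ is a
sequence of independent Wiener processes and $g=(g_k)$ takes values in
$\ell^2$, so this part is of trace class. In the second,
$W=\sum_ke_k\beta^k$, where the $e_k$ are bounded functions and $\sum_ke_k^2$
may diverge everywhere. Space-time white noise and spatially homogeneous
noises are of this form.

The coefficients $g,\sigma$ are Lipschitz continuous in $u$. The drift $f$ is
continuous and one-sided Lipschitz, and its growth is unrestricted. For
$\sigma=0$, Klimsiak and Rozkosz \cite{KR} proved existence, uniqueness and
an energy estimate for such equations. They point out that the trace class
assumption keeps spatially homogeneous noise out of reach of their results.
Our aim is to find how rough $W$ can be if all monotone drifts are to be
allowed.

As in \cite{KR}, we reverse time and study the equivalent problem
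\begin{equation}\label{spde}
du(t)=-(A_tu+f(t,x,u))\,dt-G(t,x,u)\db_t,\quad u(T)=\varphi,
\end{equation}
where $G_k=g_k+\sigma e_k$ and $d^\dagger$ is the backward It\^o integral. Let
$P_{t,r}$ be the transition operators of the Markov process $X$ associated
with $A_t$. We measure the roughness of $W$ by a function $\kappa$ such that
\begin{equation}\label{N}
\sum_k|P_{t,r}(e_kv)|^2\le\kappa(r-t)\,P_{t,r}(v^2),\quad 0\le t<r\le T,
\end{equation}
for bounded $v$, and we put $K(h)=\int_0^h\kappa(r)\,dr$. Trace class noise
has bounded $\kappa$. The inequality $K(T)<\infty$ is Dalang's condition in
this setting. Our condition is the convergence of the Dudley integral
\begin{equation}\label{D}
\int_0^T\frac{\sqrt{K(h)}}{h\sqrt{\log(eT/h)}}\,dh<\infty .
\end{equation}
It holds, for instance, if $K(h)=O(|\log h|^{-a})$ as $h\to0$ for some $a>1$.

Our main result, Theorem \ref{main}, says that under (\ref{D}) problem
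(\ref{spde}) has a unique probabilistic solution. The data
$\varphi,f(\cdot,0),g(\cdot,0)$ need only be square-integrable, and
$\sigma(\cdot,0)$ bounded. The solution is a mild solution whenever
$f(\cdot,\pm1)$ are integrable (Theorem \ref{mild}). It satisfies
\begin{equation}\label{energy}
\sup_{0<t\le T}\rE\|u(t)\|_H^2+\frac1{\Theta(h)^2}\,\rE\int_0^{T-h}
\big(\|u(t+h)\|_H^2-\|P_{t,t+h}u(t+h)\|_H^2\big)\,dt\le C\Lambda_0
\end{equation}
for $0<h<T$, where $\Lambda_0$ is the squared $L^2$ size of the data and
$\Theta$ is a modulus determined by $K$ (Theorem \ref{reg}). For $\sigma=0$,
letting $h\to0$ gives the $L^2(0,T;V)$ estimate of \cite{KR}.

It is natural to expect that Dalang's condition alone is enough, since a
dissipative drift should only help. We show that it is enough for uniqueness
of mild solutions, and for existence when $f$ has polynomial growth and the
data are bounded (Theorem \ref{dalang}). In general, however, the expectation
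is false. If (\ref{N}) has a matching lower bound and (\ref{D}) fails, then
there is a smooth nonincreasing $f$ for which even the equation with additive
noise has no solution (Theorem \ref{non}). Hence (\ref{D}) is necessary and
sufficient for L\'evy operators, and for divergence form operators on $\BR^d$,
with positively correlated homogeneous noise (Corollary \ref{iff}).

Equations with rough noise and Lipschitz drift go back to Walsh \cite{W},
Dalang \cite{Da} and Peszat and Zabczyk \cite{PZ}. For dissipative drifts of
polynomial growth on bounded domains see Cerrai \cite{Ce}. Marinelli and
Scarpa \cite{MS} allow arbitrary growth, with noise of trace class. The
closest result to ours is due to Salins \cite{Sa}. He treats the Laplacian on
$\BR^d$ and assumes $|f(y)|\le c\exp(c|y|^\nu)$, the strong Dalang condition
(that is, $K(h)=O(h^\alpha)$ for some $\alpha>0$), and initial data which are
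bounded if deterministic. The strong Dalang condition is also assumed in the
recent paper \cite{AT}, which admits unbounded initial data when $\sigma$ is
bounded. For its role in H\"older regularity see \cite{KS}. Further recent
work includes a local theory for non-trace-class noise \cite{AGV} and
comparison principles on metric measure spaces \cite{FSY}.

Compared with \cite{KR}, we remove the trace class assumption. Compared with
\cite{Sa}, we remove the growth condition on $f$, pass to $L^2$ data and
general Dirichlet operators, and replace the strong Dalang condition by the
optimal one. As far as we know, both the sufficiency and the necessity of
(\ref{D}) are new even for the Laplacian. On the other hand, we do not prove
continuity of $u$ in $(t,x)$, we do not treat the gradient-dependent
coefficients of \cite[Section 6]{KR}, and when (\ref{D}) fails we do not find
the exact admissible growth of $f$.

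The idea of reading the equation along the paths of $X$ comes from
\cite{PP,KR}. For rough noise the integral
$\int G(t,X_t,u)\db_t$ used in those papers does not exist. We therefore
compose the stochastic convolution with a pathwise solution map, as is done in
supremum norms in \cite{Sa}. Our norm is a supremum over stopping times, and
the stopping argument for the solution map is familiar from reflected BSDEs
(see \cite{K2}). The new step is Proposition \ref{max}, which bounds the
stochastic convolution in this norm. Its proof chains in time only, in the
manner of Dudley and Talagrand (see \cite{Ta}), and replaces spatial
regularity by optional stopping. To work with second moments we use a ratio
inequality of the kind proved by Kikuchi \cite{Ki}. Related bounds for maxima
of stochastic integrals appear in \cite{NV}.

\section{Preliminaries}

\subsection{Dirichlet forms and Markov processes}

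The setting is that of \cite[Section 3.1]{KR}. Thus $E$ is a locally compact
separable metric space and $m$ is a Radon measure of full support. The regular
Dirichlet forms $B^{(t)}$ on $H$ have a common domain $V$ and a common sector
constant, depend measurably on $t$, and satisfy
$c_1B^{(0)}(v,v)\le B^{(t)}(v,v)\le c_2B^{(0)}(v,v)$. The operator of
$B^{(t)}$ is $A_t$.

There is a time-space Hunt process associated with $\partial_t+A_t$ (see
\cite[Chapter 6]{O}). We index it by real time. Under $\rP_z$, where
$z=(s,x)\in E_T=[0,T]\times E$, it is $\X_t=(t,X_t)$, $t\in[s,T]$, with
$X_s=x$. Unless stated otherwise, $s$ is the time coordinate of $z$. All
functions vanish at the cemetery. We put
\[
P_{t,r}v(x)=\rE_{t,x}v(X_r),\qquad
RF(t,x)=\int_t^TP_{t,r}F(r,\cdot)(x)\,dr .
\]
Integrals and upper limits are set equal to zero where they are undefined or
infinite. We use the following standard facts (see \cite{Sh,O,K1}).
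\begin{enumerate}
\item[(P1)] If $v(X_r)$ and $\int_s^T|F(\X_t)|\,dt$ are $\rP_z$-integrable,
then $P_{t,r}v(X_t)$, $t\le r$, and $RF(\X_t)+\int_s^tF(\X_r)\,dr$ are
c\`adl\`ag martingales.
\item[(P2)] $\int P_{t,r}v\,dm\le\int v\,dm$ for $v\ge0$. The operators
$P_{t,r}$ form a strongly continuous evolution family on $H$, and
\[
\|v\|_H^2-\|P_{t,r}v\|_H^2
=2\int_t^rB^{(\rho)}(P_{\rho,r}v,P_{\rho,r}v)\,d\rho .
\]
\end{enumerate}

\subsection{The noise and the function spaces}

The Wiener processes $\beta^k$ are defined on $(\Omega,\FF,\rP)$. Let
$\FF_{t,T}$ be the completed $\sigma$-field generated by their increments on
$[t,T]$ and by a fixed $\sigma$-field independent of $\beta$. A function on
$\Omega\times E_T$ is \emph{adapted} if, for every $t$, its restriction to
$\Omega\times[t,T]\times E$ is $\FF_{t,T}\otimes$Borel measurable.

Put $\BP_z=\rP\otimes\rP_z$. Stopping times and martingales refer to the usual
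augmentation $(\A_t)$ of $\FF_{0,T}\otimes\sigma(X_r,r\le t)$. Stopping times
take values in $[s,T]$, and localizing sequences satisfy
$\BP_z(\tau_n=T)\to1$. By Fubini's theorem, (P1) also holds under $\BP_z$ for
random $v$ and $F$. For a fixed path of $X$, backward It\^o integrals are
continuous martingales in reversed time, and their brackets are meant in this
sense.

For adapted $u$ and $\lambda\ge0$ let
\[
\|u\|_{z,\lambda}=\sup_\tau\big(\BE_ze^{2\lambda\tau}|u(\X_\tau)|^2\big)^{1/2},
\qquad\|u\|_z=\|u\|_{z,0},
\]
where $\tau$ runs over all stopping times. Let $\DD_z$ consist of the adapted
$u$ such that $u(\X)$ is c\`adl\`ag and $\|u\|_z<\infty$. We identify $u$ and
$u'$ in $\DD_z$ if $u(\X)$ and $u'(\X)$ are indistinguishable. Stopping when
$|u(\X)|$ first exceeds $c$ gives
$\BP_z(\sup_t|u(\X_t)|>c)\le\|u\|_z^2/c^2$, so
\begin{equation}\label{weak}
\BE_z\sup_t|u(\X_t)|\le2\|u\|_z,\quad u\in\DD_z .
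\end{equation}
Consequently, if $u_n\in\DD_z$ and $\sum_n\|u_{n+1}-u_n\|_z<\infty$, then
$u_n$ converges to $u=\limsup_nu_n$ in $\DD_z$ and uniformly along almost every
path. Note that the definition of $u$ does not involve $z$. By (P1) and
Minkowski's inequality,
\begin{equation}\label{Rest}
\|RF\|_{z,\lambda}\le\lambda^{-1}\|F\|_{z,\lambda}.
\end{equation}

Throughout the paper the $e_k$ are bounded Borel functions, and (\ref{N})
holds on $E$ for all bounded Borel $v$, with a Borel function $\kappa\ge1$ such
that $K(T)<\infty$. By Fatou's lemma, (\ref{N}) extends to unbounded $v$
wherever its right-hand side is finite. Put
\[
K_\lambda(h)=\int_0^he^{-2\lambda r}\kappa(r)\,dr,\qquad
\Theta_\lambda(h)=\sum_{j=0}^\infty2^{j/2}K_\lambda(2^{1-2^j}h)^{1/2},
\qquad\Theta=\Theta_0 .
\]
The integral of $r^{-1}(\log(eT/r))^{-1/2}$ between $2^{1-2^{j+1}}h$ and
$2^{1-2^j}h$ is of order $2^{j/2}$, and $K$ is increasing. Hence, for each
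$h\in(0,T]$, condition (\ref{D}) is equivalent to $\Theta(h)<\infty$. In that
case $\Theta_\lambda(T)\to0$ as $\lambda\to\infty$.

\section{Stochastic convolutions}

For a sequence $G=(G_k)$ of adapted functions let
\begin{equation}\label{conv}
Z^G(t,x)=\sum_k\int_t^TP_{t,r}G_k(r,\cdot)(x)\db^k_r .
\end{equation}
By \cite{SY}, integrals of this kind have adapted versions. We write
$\|\cdot\|$ for the norm of $\ell^2$, and $G^n$ for the sequence
$(G_1,\dots,G_n,0,\dots)$.

We say that $G$ is \emph{controlled} by an adapted function $w\ge0$ if
$|G_k|\le c_kw$ for some constants $c_k$ and
\[
\sum_k|P_{t,r}G_k(r,\cdot)|^2\le\kappa(r-t)\,P_{t,r}w^2(r,\cdot),\quad t<r .
\]
Then $G^n$ and $G-G^n$ are also controlled by $w$, and
\begin{equation}\label{iso}
\BE_z|Z^G(\X_t)|^2\le\int_t^T\kappa(r-t)\,\BE_zw^2(\X_r)\,dr .
\end{equation}
By Jensen's inequality and (\ref{N}), if $G_k=b_k+ce_k$ with $\|b\|\le w$ and
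$|c|\le w$, then $G$ is controlled by $2w$.

We say that $G$ is \emph{square-integrable at $z$} if
$\BE_z\int_s^T\|G(\X_t)\|^2dt<\infty$. In this case the process
$I^G_t=\int_s^tG(\X_r)\db_r$ is continuous and $(\A_t)$-adapted, and by the
stochastic Fubini theorem,
\begin{equation}\label{trace}
Z^G(\X_t)=\BE_z(I^G_T-I^G_t\,|\,\A_t).
\end{equation}

\begin{lemma}\label{ratio}
Let $M^1,\dots,M^N$ be the terminal values of continuous square-integrable
martingales starting from zero, and let $\langle M^i\rangle$ be the terminal
values of their brackets. For every random index $\nu$,
\[
\BE|M^\nu|^2\le4\log N\,\BE\langle M^\nu\rangle
+\frac{12}N\sum_{i=1}^N\BE\langle M^i\rangle .
\]
\end{lemma}
\begin{proof}
Let $\Psi(y,a)=a\exp(y^2/4a)$ for $a>0$. With $q=y^2/a$ we have
\[
\Psi_a+\tfrac12\Psi_{yy}=\tfrac18(10-q)e^{q/4}\le\tfrac12e^{3/2}<3 .
\]
By It\^o's formula and Fatou's lemma,
$\BE\Psi(M^i,\ve+\langle M^i\rangle)\le\ve+3\BE\langle M^i\rangle$. The
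inequality $x\le\log N+e^x/N$ gives $y^2\le4a\log N+4\Psi(y,a)/N$. Apply it
with $y=M^\nu$ and $a=\ve+\langle M^\nu\rangle$, bound the last term by the sum
over all indices, and let $\ve\to0$.
\end{proof}

\begin{proposition}\label{max}
Assume \mbox{\rm(\ref{D})}. For every $G$ there is an adapted function, again
denoted by $Z^G$, with the following properties for every $z$.
\begin{enumerate}
\item[\rm(i)] If $G$ is controlled by $w$ and $\|w\|_z<\infty$, then
$\|Z^G\|_{z,\lambda}\le5\Theta_\lambda(T)\|w\|_{z,\lambda}$.
\item[\rm(ii)] If $G$ is square-integrable at $z$, then
$\|Z^G\|_z^2\le4\BE_z\int_s^T\|G(\X_t)\|^2dt$.
\item[\rm(iii)] If $G$ is a sum of sequences as in {\rm(i)} and {\rm(ii)},
then $Z^G\in\DD_z$, and for every $t$ the variable $Z^G(\X_t)$ is
$\BP_z$-a.s.\ given by \mbox{\rm(\ref{conv})}.
\end{enumerate}
\end{proposition}
\begin{proof}
Step 1. Let $h_j=2^{1-2^j}T$. For $t<T$ let $\pi_j(t)$ be the least multiple
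of $h_j$ strictly greater than $t$, and put $\pi_j(T)=T$. Thus $\pi_0=T$. There
are $N_j=2^{2^{j+1}-1}$ multiples $a$ of $h_{j+1}$ in $(0,T]$. For each of them
let $a^+$ be the least multiple of $h_j$ with $a^+\ge a$, and put
\[
D^j_a(x)=\sum_k\int_a^{a^+}P_{a,r}G_k(r,\cdot)(x)\db^k_r .
\]
Define $S_j(t,x)=P_{t,a}D^j_a(x)$ for $t\in[a-h_{j+1},a)$, and
$S_j(T,x)=0$. Finally, let $Z_n=\sum_{j<n}S_j$ and $Z^G=\limsup_nZ_n$. These
functions are adapted and do not depend on $z$.

Let $G$ be as in (iii). By (P1), $S_j(\X)$ is c\`adl\`ag and
\begin{equation}\label{Sj}
S_j(\X_t)=\BE_z(D^j_a(X_a)\,|\,\A_t),\quad t\in[a-h_{j+1},a).
\end{equation}
If $a=\pi_{j+1}(t)$, then $a^+=\pi_j(t)$. By the stochastic Fubini theorem,
$Z_n(\X_t)$ is therefore the integral (\ref{conv}) at the point $\X_t$, taken
over $[\pi_n(t),T]$ only. It converges in $L^2$ to the whole integral. It
remains to prove, in cases (i) and (ii), that $Z_n(\X)$ converges uniformly
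a.s., and to prove the two bounds.

Step 2. Let $G$ be as in (i), and put $M^a=e^{\lambda a}D^j_a(X_a)$ for $a>s$.
By the Markov property,
\[
\langle M^a\rangle\le\int_0^{a^+-a}e^{-2\lambda r}\kappa(r)\,
\BE_z\big(e^{2\lambda(a+r)}w^2(\X_{a+r})\,|\,\A_a\big)\,dr .
\]
Let $\nu$ be a stopping time whose values are multiples of $h_{j+1}$ greater
than $s$. Since $(\nu+r)\wedge T$ is a stopping time and $a^+-a\le h_j$,
\[
\BE_z\langle M^\nu\rangle\le K_\lambda(h_j)\|w\|_{z,\lambda}^2 .
\]
This applies in particular to constant $\nu$. Now take any stopping time
$\tau$ and put $\nu=\pi_{j+1}(\tau)$. By (\ref{Sj}) and optional stopping,
$e^{\lambda\tau}|S_j(\X_\tau)|\le\BE_z(|M^\nu|\,|\,\A_\tau)$. Lemma
\ref{ratio} gives
\begin{equation}\label{level}
\|S_j\|_{z,\lambda}^2\le(4\log N_j+12)K_\lambda(h_j)\|w\|_{z,\lambda}^2
\le25\cdot2^jK_\lambda(h_j)\|w\|_{z,\lambda}^2 .
\end{equation}
Summing the square roots over $j$ and using (\ref{weak}), we obtain the
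uniform convergence and (i).

Step 3. Let $G$ be as in (ii), and let $Y$ be the c\`adl\`ag version of the
right-hand side of (\ref{trace}). Then
$|Z_n(\X_t)-Y_t|\le\BE_z(O_n|\A_t)$, where $O_n$ is the largest oscillation of
$I^G$ over intervals of length $h_n$. Since $O_n\downarrow0$ and $O_0\in L^2$,
these martingales decrease to zero uniformly a.s. The bound in (ii) is Doob's
inequality in reversed time.
\end{proof}

Whenever (\ref{D}) is assumed, $Z^G$ denotes the version just constructed. The
same proof applies on any interval $[t,t+h]$ in place of $[0,T]$, with
$\Theta_\lambda(h)$ in place of $\Theta_\lambda(T)$.

\begin{lemma}\label{local}
Assume \mbox{\rm(\ref{D})}, and let $G$ be controlled by $w$ with
$\|w\|_z<\infty$. If $\tau\le\tau'$ are stopping times and $G(\X)=0$ on
$[\tau,\tau')$, then $\BE_zZ^G(\X_{\tau'})=\BE_zZ^G(\X_\tau)$.
\end{lemma}
\begin{proof}
The sequence $G^n$ is square-integrable at $z$, so $Z^{G^n}(\X)+I^{G^n}$ is a
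martingale by (\ref{trace}). Almost surely, a continuous martingale is constant
on every interval on which its bracket is constant
\cite[Proposition IV.1.13]{RY}. Hence $I^{G^n}_\tau=I^{G^n}_{\tau'}$, and the
claim holds for $G^n$. For the sequence $G-G^n$ and fixed $j$ we have
$\|S_j\|_z^2\le\sum_a\BE_z|D^j_a(X_a)|^2\to0$ as $n\to\infty$. By
(\ref{level}) and dominated convergence, $\|Z^G-Z^{G^n}\|_z\to0$.
\end{proof}

\section{SPDEs and Markov-type BSDEs}

We impose the following hypotheses on the data.
\begin{enumerate}
\item[(H1)] $\varphi$ is $\FF_{T,T}\otimes$Borel measurable. The functions
$f(\cdot,y),g_k(\cdot,y),\sigma(\cdot,y)$ are adapted for every $y\in\BR$, and
$f$ is continuous in $y$.
\item[(H2)] $(f(z,y)-f(z,y'))(y-y')\le L|y-y'|^2$.
\item[(H3)] $\|g(z,y)-g(z,y')\|\le L|y-y'|$,
$|\sigma(z,y)-\sigma(z,y')|\le L|y-y'|$ and $|\sigma(z,0)|\le\sigma_0$.
\end{enumerate}
We write $f(u)$ for the function $z\mapsto f(z,u(z))$, and similarly $G(u)$.
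By (H3), $G(u)-G(u')$ is controlled by $2L|u-u'|$, and $G(u)-g(\cdot,0)$ is
controlled by $2(L|u|+\sigma_0)$. Put
\[
\Lambda(z)=\sigma_0^2+\BE_z\Big(|\varphi(X_T)|^2
+\int_s^T(|f(\X_t,0)|^2+\|g(\X_t,0)\|^2)\,dt\Big).
\]
We call $z$ \emph{admissible} if $\Lambda(z)<\infty$ and
$\int_s^T|f(\X_t,y)|\,dt<\infty$ $\BP_z$-a.s.\ for every $y$. Under the
hypotheses of \cite{KR} on $\varphi,f,g$, quasi-every point of $(0,T]\times E$
is admissible \cite[Lemma 3.2]{KR}.

\begin{definition}
Let $z$ be admissible. A function $u\in\DD_z$ is a \emph{solution of}
(\ref{spde}) \emph{at $z$} if there is a local martingale $M$ such that for
every $t\in[s,T]$, $\BP_z$-a.s.,
\begin{equation}\label{bsde}
u(\X_t)=\varphi(X_T)+\int_t^Tf(u)(\X_r)\,dr+Z^{G(u)}(\X_t)-\int_t^TdM_r .
\end{equation}
\end{definition}

The integral of $f(u)$ converges absolutely because $u(\X)$ has bounded paths.

\subsection{Equations with a given perturbation}

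Let $f_0(z,y)=f(z,y)-f(z,0)-Ly$. This function is continuous and nonincreasing
in $y$, and $f_0(z,0)=0$. Its Yosida approximations $f_n$, $n\ge1$, are
nonincreasing, $n$-Lipschitz and of the same sign as $f_0$. Moreover,
$|f_n|\uparrow|f_0|$ locally uniformly in $y$.

\begin{lemma}\label{stop}
Let $\tau\le\theta$ be stopping times, and let $\delta$ and $\zeta\ge0$ be
c\`adl\`ag adapted processes with $\BE_z\sup_t|\delta_t|<\infty$. Suppose that
$\delta+\int_s^\cdot F_r\,dr$ is a local martingale, and that
$\operatorname{sgn}(\delta_r)F_r\le\eta_r$ whenever $r\in[\tau,\theta)$ and
$|\delta_r|>\zeta_r$, where $\eta\ge0$. Let $\epsilon\in\{-1,1\}$ be the sign
of $\delta_\tau$. Then for some stopping time $\rho\in[\tau,\theta]$,
\[
|\delta_\tau|\le\BE_z\Big(\max(\zeta_\rho,\epsilon\delta_\theta)
+\int_\tau^\theta\eta_r\,dr\,\Big|\,\A_\tau\Big).
\]
\end{lemma}
\begin{proof}
Let $\rho=\inf\{t\ge\tau:\epsilon\delta_t\le\zeta_t\}\wedge\theta$. On
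$[\tau,\rho)$ we have $\epsilon F\le\eta$. Localizing and using the
integrability of $\sup|\delta|$, we get
$\epsilon\delta_\tau\le\BE_z(\epsilon\delta_\rho+\int_\tau^\theta\eta\,dr\,|\A_\tau)$.
If $\rho<\theta$, then $\epsilon\delta_\rho\le\zeta_\rho$ by right-continuity.
\end{proof}

\begin{proposition}\label{gamma}
Assume {\rm(H1), (H2)}. For every adapted $Z$ there is an adapted function
$\Gamma Z$ such that the following holds at every admissible $z$ with
$Z\in\DD_z$. The function $v=\Gamma Z$ is the only element of $\DD_z$ for which
$v(\X_T)=0$ and
\begin{equation}\label{pert}
v(\X_t)+\int_s^tf_0(v+Z)(\X_r)\,dr,\quad t\in[s,T],
\end{equation}
is a local martingale. Moreover, $\Gamma0=0$ and
$\|\Gamma Z-\Gamma Z'\|_{z,\lambda}\le\|Z-Z'\|_{z,\lambda}$ for $Z'\in\DD_z$.
\end{proposition}
\begin{proof}
Step 1. Let $v,v'$ correspond to $Z,Z'$. Where $|v-v'|>|Z-Z'|$, the difference
$(v+Z)-(v'+Z')$ has the sign of $v-v'$. Hence Lemma \ref{stop} applies with
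$\theta=T$, $\eta=0$ and $\zeta=|Z-Z'|(\X)$. It gives
\begin{equation}\label{lip}
|v-v'|(\X_\tau)\le\BE_z(|Z-Z'|(\X_\rho)\,|\,\A_\tau)
\end{equation}
for some $\rho\ge\tau$. This proves uniqueness and the Lipschitz estimate.

Step 2. By (\ref{Rest}) with $\lambda=2n$, Picard iteration gives a function
$v_n$, not depending on $z$, with $v_n=Rf_n(v_n+Z)$ in $\DD_z$. Let
$N_t=\BE_z(\sup_r|Z(\X_r)|\,|\,\A_t)$. By (\ref{lip}) for $f_n$ with $Z'=0$,
we have $\|v_n\|_z\le\|Z\|_z$ and $|v_n(\X)|\le N$.

For $c,c'>0$ let $\theta$ be the first time $t$ at which $N_t\ge c$ or
\[
\int_s^t(|f_0(\X_r,2c)|+|f_0(\X_r,-2c)|)\,dr\ge c',
\]
with $\theta=T$ if there is no such time. Since $z$ is admissible,
$\BP_z(\theta<T)$ can be made arbitrarily small. Before $\theta$ we have
$|v_n+Z|(\X)\le2c$. Put
\[
\eta^l_r=\sup_{n,k\ge l}\ \sup_{|y|\le2c}|f_n(\X_r,y)-f_k(\X_r,y)| .
\]
Then $\BE_z\int_s^\theta\eta^l\,dr\to0$ by dominated convergence. By Lemma
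\ref{stop} with $\zeta=0$, for $n,k\ge l$ and $t\le\theta$,
\[
|v_n-v_k|(\X_t)\le\BE_z\Big(2N_\theta\one_{\{\theta<T\}}
+\int_s^\theta\eta^l_r\,dr\,\Big|\,\A_t\Big).
\]
Doob's inequality now gives
\[
\BP_z\Big(\sup_{n,k\ge l}\sup_t|v_n-v_k|(\X_t)>\ve\Big)\le\BP_z(\theta<T)
+\frac1\ve\,\BE_z\Big(2N_T\one_{\{\theta<T\}}+\int_s^\theta\eta^l_r\,dr\Big).
\]
Let $l\to\infty$ and then $\BP_z(\theta<T)\to0$. Since the supremum on the left
decreases in $l$, the whole sequence $v_n(\X)$ converges uniformly a.s. Hence
$v=\limsup_nv_n$ belongs to $\DD_z$. The martingales
$v_n(\X)+\int_s^\cdot f_n(v_n+Z)(\X_r)\,dr$, stopped at $\theta$, are dominated
by $N_{\cdot\wedge\theta}+c'$ and converge to the process (\ref{pert}) stopped
at $\theta$. Thus we may put $\Gamma Z=v$.
\end{proof}

\subsection{Existence and uniqueness of solutions}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and \mbox{\rm(\ref{D})}. There is an adapted function
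$u$ which is a solution of \mbox{\rm(\ref{spde})} at every admissible point
$z$. The solution at $z$ is unique in $\DD_z$, and
\begin{equation}\label{apriori}
\|u\|_z^2\le C\Lambda(z),
\end{equation}
where $C$ depends only on $T$, $L$ and $\kappa$.
\end{theorem}
\begin{proof}
Put
\[
\LL(u)=P_{\cdot,T}\varphi+R(f(\cdot,0)+Lu)+Z^{G(u)},\qquad
\Phi(u)=\LL(u)+\Gamma\LL(u).
\]
Let $z$ be admissible. By (P1) and Proposition \ref{max}, $\LL$ maps $\DD_z$
into itself and $\|\LL(0)\|_z^2\le C\Lambda(z)$. By (P1), a function
$u\in\DD_z$ satisfies (\ref{bsde}) if and only if $v=u-\LL(u)$ vanishes at
$\X_T$ and $v(\X)+\int_s^\cdot f_0(u)(\X_r)\,dr$ is a local martingale. By
Proposition \ref{gamma} this means that $u=\Phi(u)$ in $\DD_z$.

By (\ref{Rest}) and Propositions \ref{max} and \ref{gamma},
\[
\|\Phi(u)-\Phi(u')\|_{z,\lambda}
\le2\big(L\lambda^{-1}+10L\Theta_\lambda(T)\big)\|u-u'\|_{z,\lambda}.
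\]
Choose $\lambda$ so that the constant is at most $1/2$. This gives uniqueness.
The function $u=\limsup_n\Phi^n(0)$ does not depend on $z$ and is the fixed
point in every such $\DD_z$. Finally,
$\|u\|_{z,\lambda}\le2\|\Phi(0)\|_{z,\lambda}\le4\|\LL(0)\|_{z,\lambda}$.
\end{proof}

\begin{remark}
If $\sigma=0$, we may take $e_k=0$ and $\kappa=1$, so (\ref{D}) holds. By
(\ref{trace}), equation (\ref{bsde}) is then the backward doubly stochastic
equation of \cite{KR}, with another martingale in place of $M$. The solution
constructed in \cite[Theorem 3.7]{KR} belongs to $\DD_z$, so it coincides with
ours.
\end{remark}

\section{Regularity of solutions}

Put
\[
\Lambda_0=\sigma_0^2m(E)+\rE\|\varphi\|_H^2
+\rE\int_0^T\!\!\int_E(|f(t,x,0)|^2+\|g(t,x,0)\|^2)\,m(dx)\,dt,
\]
with the convention $0\cdot\infty=0$. By (P2),
$\int\Lambda(t,x)\,m(dx)\le\Lambda_0$ for every $t$.

\begin{theorem}\label{reg}
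Assume {\rm(H1)--(H3)}, \mbox{\rm(\ref{D})} and $\Lambda_0<\infty$. Suppose
that for every $t\in(0,T]$ the point $(t,x)$ is admissible for $m$-a.e.\ $x$.
Then the solution $u$ satisfies \mbox{\rm(\ref{energy})} for all $h\in(0,T)$,
with $C$ depending only on $T,L,\kappa$. If $\kappa$ is bounded, then moreover
$u\in L^2(\Omega\times(0,T);V)$ and
\begin{equation}\label{Vest}
\rE\int_0^TB^{(t)}(u(t),u(t))\,dt\le C\Lambda_0 .
\end{equation}
\end{theorem}
\begin{proof}
Step 1. Let $a(t)=\rE\|u(t)\|_H^2$. By (\ref{apriori}), $a(t)\le C\Lambda_0$.
Fix an admissible $z=(t,x)$ with $t+h\le T$, and write $P=P_{t,t+h}$,
$\xi=u(t+h,\cdot)$ and $\bar\xi=\xi(X_{t+h})$. On $[t,t+h]$ define
\[
Z'=\LL(u)-P_{\cdot,t+h}[\LL(u)(t+h,\cdot)] .
\]
This is the sum of the potential of $f(\cdot,0)+Lu$ and the stochastic
convolution of $G(u)$, both taken over $[\cdot,t+h]$. Accordingly write
$Z'(z)=J+D$, where $D$ is the stochastic integral. Put
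\[
b(z)=\Theta(h)^2\Lambda(z)
+\BE_z\int_t^{t+h}(|f(\X_r,0)|^2+\|g(\X_r,0)\|^2)\,dr .
\]
Note that $h\le\Theta(h)^2$. By (\ref{apriori}) and Proposition \ref{max} on
$[t,t+h]$, for every stopping time $\rho\le t+h$,
\begin{equation}\label{small}
\BE_z|Z'(\X_\rho)|^2+h^{-1}\rE J^2+h\,\BE_z\bar\xi^2\le Cb(z).
\end{equation}

Step 2. Apply Lemma \ref{stop} on $[t,t+h]$ with $\delta=(u-Z')(\X)$,
$F=f_0(u)(\X)$, $\zeta=|Z'(\X)|$ and $\eta=0$. For $v=u(z)-Z'(z)$ and
$\chi=\max(\zeta_\rho,\epsilon\bar\xi)$ we get $|v|\le\BE_z(\chi|\A_t)$.
Therefore $\BE_z(\chi-|v|)^2\le\BE_z\chi^2-\rE v^2$. Also,
\[
\chi^2\le((\epsilon\bar\xi)^+)^2+\zeta_\rho^2,\qquad
|\bar\xi-v|\le\big|\chi-|v|\big|+(\epsilon\bar\xi)^-+\zeta_\rho .
\]
Combining these three inequalities yields
\begin{equation}\label{onestep}
\rE v^2+\tfrac13\BE_z(\bar\xi-v)^2\le\BE_z\bar\xi^2+2\BE_z\zeta_\rho^2 .
\end{equation}
At the point $x$ we have
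$\BE_z(\bar\xi-v)^2=\rE(P\xi^2-(P\xi)^2)+\rE(v-P\xi)^2$. Since $P\xi$ is
$\FF_{t+h,T}$-measurable, $\rE(DP\xi)=0$. Hence
\begin{align*}
\rE u(z)^2&=\rE v^2+2\rE\big((v-P\xi)Z'(z)\big)+2\rE(JP\xi)+\rE Z'(z)^2\\
&\le\rE v^2+\tfrac13\rE(v-P\xi)^2+Cb(z)
\end{align*}
by (\ref{small}). Together with (\ref{onestep}) this gives
\[
\rE u(z)^2\le\tfrac23\rE P\xi^2+\tfrac13\rE(P\xi)^2+Cb(z).
\]
Integrating over $x$ and using (P2), we obtain
\[
\tfrac13\rE(\|\xi\|_H^2-\|P\xi\|_H^2)\le a(t+h)-a(t)+C\int_Eb(t,x)\,m(dx).
\]
The integral of the right-hand side over $t\in(0,T-h)$ is at most
$C(h+\Theta(h)^2)\Lambda_0$. This proves (\ref{energy}).

Step 3. If $\kappa$ is bounded, then $\Theta(h)^2\le Ch$. Put
$u_h(t)=h^{-1}\int_0^hP_{t,t+r}u(t+r)\,dr$. By (\ref{energy}), (P2) and
convexity, $\rE\int_h^{T-h}B^{(t)}(u_h(t),u_h(t))\,dt\le C\Lambda_0$. By strong
continuity, $\one_{[h,T-h]}u_h\to u$ in $L^2(\Omega\times(0,T);H)$. Now
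(\ref{Vest}) follows by lower semicontinuity.
\end{proof}

\begin{remark}
For $\sigma=0$ we recover the estimate of \cite[Theorem 4.9]{KR}. If
$\kappa(r)\le cr^{\alpha-1}$ with $0<\alpha<1$, then
$\Theta(h)^2\le Ch^\alpha$. If in addition $A_t=A$ is self-adjoint, then
(\ref{energy}) and the spectral theorem show that
$u\in L^2(\Omega\times(0,T);D((-A)^{\gamma/2}))$ for every $\gamma<\alpha$. The
linear heat equation with white noise on an interval, for which $\alpha=1/2$,
shows that this range cannot be enlarged in general.
\end{remark}

\section{Probabilistic and mild solutions of SPDEs}

\begin{definition}
Let $z$ be admissible. An adapted function $u$ is a \emph{mild solution of}
(\ref{spde}) \emph{at $z$} if, for $F=f(u)$,
\begin{equation}\label{class}
\sup_t\BE_z|u(\X_t)|^2+\BE_z\int_s^T|F(\X_t)|\,dt<\infty
\end{equation}
and for every $t\in[s,T]$, $\BP_z$-a.s.,
\begin{equation}\label{mildeq}
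u(\X_t)=\big(P_{\cdot,T}\varphi+RF+Z^{G(u)}\big)(\X_t).
\end{equation}
\end{definition}

For $t=s$ this is the usual mild equation at the point $z$. Conversely, a
random field which satisfies the usual mild equation at every point also
satisfies (\ref{mildeq}).

\subsection{Mild solutions under Dalang's condition}

In this subsection (\ref{D}) is not assumed. The next proof adapts the method
of Yamada and Watanabe \cite{YW}.

\begin{lemma}\label{comp}
Assume {\rm(H3)} and $\Lambda(z)<\infty$. Let $(u,F)$ and $(u',F')$ be pairs of
adapted functions satisfying \mbox{\rm(\ref{class})} and
\mbox{\rm(\ref{mildeq})}. Suppose that, along $\X$, we have $F-F'\le L(u-u')$
$dt\otimes\BP_z$-a.e.\ on $\{u\ge u'\}$. Then $u(\X_t)\le u'(\X_t)$ a.s.\ for
every $t$.
\end{lemma}
\begin{proof}
Step 1. Put $w=u-u'$, $\tilde F=F-F'$ and $b=(G(u)-G(u'))/w$, with $b=0$ where
$w=0$. For every adapted $y$ the sequence $by$ is controlled by $2L|y|$. By
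(\ref{iso}), the maps $y\mapsto Z^{b^ny}$ have norm at most $1/2$ with respect
to $\sup_te^{\lambda t}(\BE_zy^2(\X_t))^{1/2}$, for a large $\lambda$
independent of $n$. The function $R\tilde F=w-Z^{bw}$ has finite norm. Hence
the equations $w_n=R\tilde F+Z^{b^nw_n}$ have solutions with bounded norms, and
\[
w_n-w=Z^{b^n(w_n-w)}-Z^{(b-b^n)w}.
\]
The last term at $\X_t$ tends to zero in $L^2$. By (\ref{iso}) and Fatou's
lemma, the bounded function $d(t)=\limsup_n\BE_z|w_n-w|^2(\X_t)$ satisfies
$d(t)\le4L^2\int_t^T\kappa(r-t)d(r)\,dr$. Thus $d=0$.

Step 2. Fix $n$ and put $\tilde G=b^nw_n$. Then $\|\tilde G\|\le c_n|w_n|$, so
by (\ref{trace}) the process $w_n(\X)$ has the c\`adl\`ag modification
\[
Y_t=\BE_z\Big(\int_t^T\tilde F(\X_r)\,dr+\int_t^T\tilde G(\X_r)\db_r
\,\Big|\,\A_t\Big).
\]
Take a partition $t=t_0<\dots<t_N=T$, and for $r\in[t_i,t_{i+1})$ put
\[
\tilde Y_r=Y_{t_{i+1}}+\int_r^{t_{i+1}}\tilde F(\X_\rho)\,d\rho
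+\int_r^{t_{i+1}}\tilde G(\X_\rho)\db_\rho .
\]
Then $Y_{t_i}=\BE_z(\tilde Y_{t_i}|\A_{t_i})$. For a fixed path of $X$, the
process $\tilde Y$ is an It\^o process in reversed time on each interval of the
partition. Let $\phi(y)=\frac12(y+\sqrt{y^2+\ve^2}-\ve)$. Jensen's inequality
and It\^o's formula give
\[
\BE_z\phi(Y_t)\le\BE_z\int_t^T\big(\phi'(\tilde Y_r)\tilde F(\X_r)
+\tfrac12\phi''(\tilde Y_r)\|\tilde G(\X_r)\|^2\big)\,dr .
\]
As the mesh tends to zero, $\tilde Y_r\to Y_r$ by right-continuity, so we may
replace $\tilde Y$ by $Y$. Since $y^2\phi''(y)\le\ve$, letting $\ve\to0$ gives
\[
\BE_zw_n^+(\X_t)\le\BE_z\int_t^T(\one_{\{w_n\ge0\}}\tilde F^+)(\X_r)\,dr .
\]
By Step 1 and the hypothesis on $\tilde F$, letting $n\to\infty$ gives
$\BE_zw^+(\X_t)\le L\int_t^T\BE_zw^+(\X_r)\,dr$. Gronwall's lemma completes the
proof.
\end{proof}

\begin{theorem}\label{dalang}
Assume {\rm(H1)--(H3)}.
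\begin{enumerate}
\item[\rm(i)] If $u,u'$ are mild solutions at $z$, then $u(\X_t)=u'(\X_t)$
a.s.\ for every $t$.
\item[\rm(ii)] If $\varphi$ and $\|g(\cdot,0)\|$ are bounded and
$|f(z,y)|\le c(1+|y|^p)$ for some $c,p>0$, then there is a function which is a
mild solution at every $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{comp} and (H2).

For (ii) we use the norms
$[u]_q=\sup_{t,x}e^{\lambda t}(\rE|u(t,x)|^q)^{1/q}$, $q\ge2$. By the
Burkholder--Davis--Gundy and Minkowski inequalities,
$[Z^G]_q\le c_qK_\lambda(T)^{1/2}[w]_q$ if $G$ is controlled by $w$. Hence
Picard iteration solves the mild equation for every Lipschitz drift whose value
at zero has bounded moments of all orders, and the solution has bounded moments
of all orders.

Let $\ell(z,y)=f(z,0)+Ly$ and $f_{n,k}=f_n^+-f_k^-$. Let $\bar u$,
$u_\pm$ and $u_{n,k}$ be the solutions for the drifts $\ell$,
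$\ell\pm|f_0(\bar u)|$ and $\ell+f_{n,k}$, respectively. By Lemma \ref{comp},
$u_-\le\bar u\le u_+$ a.s.\ at every point. On $\{u_{n,k}\ge u_+\}$ we
therefore have $f_{n,k}(u_{n,k})\le f_{n,k}(\bar u)\le|f_0(\bar u)|$, and the
lemma gives $u_{n,k}\le u_+$. Likewise $u_{n,k}\ge u_-$. The lemma also shows
that $u_{n,k}$ increases in $n$ and decreases in $k$. Let $n\to\infty$ and then
$k\to\infty$ in (\ref{mildeq}). By (\ref{iso}), the growth condition and
dominated convergence, $\inf_k\sup_nu_{n,k}$ is a mild solution.
\end{proof}

\subsection{Integrability of the drift}

Let $\QQ$ be the class of sums of a local martingale and an adapted c\`adl\`ag
process of integrable variation.

\begin{lemma}\label{dec}
Assume \mbox{\rm(\ref{D})}. Let $G$ be either controlled by a constant or
square-integrable at $z$. Then there is $Q\in\QQ$ such that
$|Z^G(\X)-Q|\le1/8$.
\end{lemma}
\begin{proof}
Let $G$ be controlled by $c>0$. In the notation of the proof of Proposition
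\ref{max}, the bracket of $D=D^j_a(X_a)$ is at most $k_j=c^2K(h_j)$. Hence
$\BP_z(|D|>y)\le2\exp(-y^2/2k_j)$. For $\ve_j=(2k_j\log N_j)^{1/2}$ this gives
\[
\BE_z(|D|-\ve_j)^+\le3k_j^{1/2}/N_j .
\]
By (\ref{D}), $\sum_j\ve_j<\infty$. Replace finitely many $\ve_j$ by zero so
that $\sum_j\ve_j\le1/8$. Write $D=D'+D''$, where $D'$ is $D$ truncated at
$\pm\ve_j$. Then $\sum_{j,a}\BE_z|D''|<\infty$. By (\ref{Sj}), the terms $D'$
contribute at most $1/8$ to $|Z^G(\X)|$. With $\mu_t=\BE_z(D''|\A_t)$ and
$a'=\max(a-h_{j+1},s)$, the term $D''$ contributes
\[
\mu_t\one_{[a',a)}(t)=(\mu_{t\wedge a}-\mu_{t\wedge a'})
+(\mu_{a'}\one_{\{t\ge a'\}}-\mu_a\one_{\{t\ge a\}}).
\]
The first bracket is a martingale of $L^1$ norm at most $2\BE_z|D''|$, and the
second has expected variation at most $2\BE_z|D''|$. So the sum of these
contributions belongs to $\QQ$.

Now let $G$ be square-integrable. Then $Z^G(\X)+I^G$ is a martingale, so it
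suffices to approximate $I^G$. Let $\rho_0=s$, let $\rho_1,\dots,\rho_\nu$ be
the successive times at which $I^G$ has moved by $1/8$, and let $Q$ equal
$I^G_{\rho_i}$ from $\rho_i$ until the next such time. Then $|I^G-Q|\le1/8$ and
the variation of $Q$ is $\nu/8$. Consider also the successive times, counted
backwards from $T$, at which $I^G$ has moved by $1/16$. Each interval
$[\rho_{i-1},\rho_i)$, $i\le\nu$, contains one of them. Since $I^G_T-I^G$ is a
martingale in reversed time, their expected number is at most
$256\,\BE_z\int_s^T\|G(\X_t)\|^2dt$. Thus $\BE_z\nu<\infty$.
\end{proof}

\begin{theorem}\label{mild}
Assume {\rm(H1)--(H3)} and \mbox{\rm(\ref{D})}. Let $z$ be admissible and
\[
\BE_z\int_s^T(|f(\X_t,1)|+|f(\X_t,-1)|)\,dt<\infty .
\]
Then the solution $u$ of Theorem \ref{main} is the unique mild solution at $z$.
\end{theorem}
\begin{proof}
Put $Y=u(\X)$ and $F=f_0(u)(\X)$. It is enough to show that
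$\BE_z\int_s^T|F_t|\,dt<\infty$. Indeed, by (\ref{weak}) the local martingale
$\Gamma\LL(u)(\X)+\int_s^\cdot F\,dr$ is then a martingale, so
$\Gamma\LL(u)=Rf_0(u)$ along $\X$, which is (\ref{mildeq}). Uniqueness is
Theorem \ref{dalang}(i).

Step 1. Let $\bar u$ be $u$ truncated at $\pm1$, and write
\[
G(u)=G(\bar u)+G_++G_-,\qquad G_\pm=\one_{\{\pm u>1\}}(G(u)-G(\bar u)).
\]
The sequences $G_\pm$ are controlled by $2L|u|$. Put $Z^\pm=Z^{G_\pm}(\X)$. The
sequence $G(\bar u)$ is the sum of $g(\cdot,0)$ and a sequence controlled by a
constant. By Lemma \ref{dec} and the identity $u=\Phi(u)$, there is $Q\in\QQ$
such that the process
\[
U=Z^++Z^-+Q-\int_s^\cdot F_r\,dr
\]
satisfies $|Y-U|\le1/4$.

Step 2. Let $\tau_0=s$ and
\[
\tau_{2i+1}=\inf\{t\ge\tau_{2i}:U_t\ge\tfrac14\}\wedge T,\qquad
\tau_{2i+2}=\inf\{t\ge\tau_{2i+1}:U_t\le-\tfrac14\}\wedge T .
\]
Since $U$ is c\`adl\`ag, a.s.\ $\tau_i=T$ for large $i$. Let
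$\Xi=\bigcup_i[\tau_{2i+1},\tau_{2i+2})$. Then $Y>-1/2$ on $\Xi$, and $Y<1/2$
on $[s,T)\setminus\Xi$.

Let $\theta\le\tau_n$ be a stopping time which reduces the local martingale
part of $Q$ and for which $\int_s^\theta|F|\,dr$ is bounded. For a process $S$
put
\[
\Sigma(S)=\sum_i(S_{\tau_{2i+2}\wedge\theta}-S_{\tau_{2i+1}\wedge\theta}).
\]
Each interval of $\Xi$ ending before $\theta$ makes a negative contribution to
$\Sigma(U)$. At most one other interval contributes, and it contributes at most
$U_\theta$. Hence $\Sigma(U)\le|Y_\theta|+1/4$. Since $G_-(\X)$ vanishes on
$\Xi$ and $G_+(\X)$ vanishes off $\Xi$, Lemma \ref{local} gives
\[
\BE_z\Sigma(Z^-)=0,\qquad\BE_z\Sigma(Z^+)=\BE_z(Z^+_\theta-Z^+_s).
\]
Finally, $|\BE_z\Sigma(Q)|$ is bounded by the expected variation of the finite
variation part of $Q$. Therefore
\[
-\BE_z\int_s^\theta\one_\Xi F_r\,dr=\BE_z\Sigma(U-Z^+-Z^--Q)\le c,
\]
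with $c$ independent of $n$ and $\theta$. Because $f_0$ is nonincreasing and
vanishes at zero, on $[s,T)$ we have
\[
\one_{\{Y>1\}}|F|\le-\one_\Xi F+|f_0(\X,-1)| .
\]
Letting $\theta\uparrow T$, we get
$\BE_z\int_s^T\one_{\{Y>1\}}|F|\,dr<\infty$. The set $\{Y<-1\}$ is treated
symmetrically, and on $\{|Y|\le1\}$ we have
$|F|\le|f_0(\X,1)|+|f_0(\X,-1)|$.
\end{proof}

\section{Necessity of the condition on the noise}

\subsection{Nonexistence of solutions}

Let $Z$ be the stochastic convolution of the sequence $(e_k)$, that is, the
solution of (\ref{spde}) with $\varphi=f=g=0$ and $\sigma=1$. We use two facts
about centered Gaussian vectors $\xi,\gamma$ (see \cite[Chapter 2]{AdT} and
\cite[Chapter 3]{BLM}). If
$\rE|\gamma_i-\gamma_{i'}|^2\le\rE|\xi_i-\xi_{i'}|^2$ for all $i,i'$, then
$\rE\max_i\gamma_i\le\rE\max_i\xi_i$ (Sudakov--Fernique). Also,
$\operatorname{Var}\max_i\xi_i\le\max_i\operatorname{Var}\xi_i$.

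\begin{theorem}\label{non}
Suppose that for a nonempty open set $O\subset E$ and a Borel function
$\kappa_0\ge0$,
\begin{equation}\label{lower}
\sum_k|P_{t,r}e_k(x)|^2\ge\kappa_0(r-t),\quad x\in O,\ t<r,
\end{equation}
and that $K_0(h)=\int_0^h\kappa_0(r)\,dr$ does not satisfy
\mbox{\rm(\ref{D})}. Then there is an odd nonincreasing $f\in C^\infty(\BR)$
such that for $dt\otimes m$-a.e.\ $z\in(0,T)\times O$, $\BP_z$-a.s.,
\begin{equation}\label{div}
\int_s^{t}|f(Z(\X_r)+v(r))|\,dr=\infty
\end{equation}
for all $t\in(s,T]$ and all bounded Borel functions $v$ on $[s,t]$. In
particular, for this $f$, for $g=0$, $\sigma=1$ and any $\varphi$, equation
\mbox{\rm(\ref{spde})} has neither a solution nor a mild solution at such $z$.
\end{theorem}
\begin{proof}
Step 1. Fix a path of $X$ which stays in $O$ during $[s,s+2h]\subset[s,T]$, and
put $\xi_t=Z(\X_t)$. This is a measurable centered Gaussian process on $\Omega$
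with variances at most $K(T)$. We claim that
$\xi^*=\operatorname{ess\,sup}_{[s,s+2h]}|\xi|$ is a.s.\ infinite.

For $t<t'$ in this interval, the part of $\xi_t$ driven by the noise on
$[t,t']$ is independent of the rest of $\xi_t-\xi_{t'}$. By (\ref{lower}),
\[
\rE|\xi_t-\xi_{t'}|^2\ge K_0(t'-t).
\]
Let $h_j=2^{1-2^j}h$ and $b_j=h_{j-1}/2h_j=2^{2^{j-1}-1}$ for $j\ge1$. Fix $n$
and $t_0\in[s,s+h]$. For $i=(i_1,\dots,i_n)$ with integers $0\le i_j<b_j$ put
$t_i=t_0+2\sum_ji_jh_j$. Since $\sum_{l>j}2(b_l-1)h_l\le h_j$, these points lie
in $[t_0,t_0+h]$, and $|t_i-t_{i'}|\ge h_j$ if $i$ and $i'$ first differ at
place $j$.

Define $a_j\ge0$ by $2a_j^2=K_0(h_j)-K_0(h_{j+1})$, and let
$\gamma_i=\sum_{j\le n}a_jN_{i_1\dots i_j}$, with independent standard normal
variables $N_{i_1\dots i_j}$. If $i,i'$ first differ at place $j$, then
\[
\rE|\gamma_i-\gamma_{i'}|^2\le K_0(h_j)\le\rE|\xi_{t_i}-\xi_{t_{i'}}|^2 .
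\]
The expected maximum of $b_j$ independent standard normal variables is at least
$c2^{j/2}$ for $j\ge2$. Choosing $i_1,i_2,\dots$ greedily, we obtain
\[
\rE\max_i\xi_{t_i}\ge\rE\max_i\gamma_i\ge m_n:=c\sum_{j=2}^n2^{j/2}a_j .
\]
Since $K_0(h_j)^{1/2}\le\sqrt2\sum_{l\ge j}a_l$, we have
$\sum_{j\ge2}2^{j/2}K_0(h_j)^{1/2}\le C\sum_{l\ge2}2^{l/2}a_l$. The left-hand
side is infinite by assumption, so $m_n\to\infty$. By Fubini's theorem, for
a.e.\ $t_0$ we have $\max_i\xi_{t_i}\le\xi^*$ a.s. Chebyshev's inequality gives
$\rP(\xi^*\le m_n/2)\le4K(T)/m_n^2$, which proves the claim.

Step 2. Let $\nu$ be a probability measure on $(0,T)\times O$ equivalent to
$dt\otimes m$, and let $\BP_\nu=\int\BP_z\,\nu(dz)$. Let $\ell_n$ be the
Lebesgue measure of $\{t\in[s,T]:t\le s+1/n,\ |Z(\X_t)|>2n\}$. By
right-continuity of $X$ and Step 1, $\ell_n>0$ $\BP_\nu$-a.s. Choose
$\delta_n>0$ with $\BP_\nu(\ell_n<\delta_n)\le2^{-n}$, and then choose a smooth
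odd nonincreasing $f$ with $|f(n)|\ge n/\delta_n$. By the Borel--Cantelli
lemma, a.s.\ $\ell_n\ge\delta_n$ for all large $n$. If also $n\ge\sup|v|$ and
$s+1/n\le t$, then the integral in (\ref{div}) is at least
$\ell_n|f(n)|\ge n$. This proves (\ref{div}).

If $u$ were a solution or a mild solution at $z$, then $(u-Z)(\X)$ would have a
c\`adl\`ag modification, by (\ref{bsde}) or by (P1), and
$\int_s^T|f(u)(\X_t)|\,dt$ would be a.s.\ finite. This contradicts
(\ref{div}).
\end{proof}

\begin{remark}
For the Laplacian on $\BR^d$, (\ref{div}) also excludes distributional
solutions with $u,f(u)\in L^1_{\rm loc}$, without any moment assumption.
Indeed, $u-Z$ would locally be the sum of the heat potential of an integrable
function and a smooth function. By (P1) it would be essentially bounded along
the paths for a short time, while $f(u)$ would be integrable along them.
\end{remark}

\subsection{Examples}

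Let $E=\BR^d$ with Lebesgue measure, and let $W$ be spatially homogeneous with
tempered symmetric spectral measure $\mu$. We assume that its correlation, the
Fourier transform of $\mu$, is a nonnegative measure. In each annulus
$\{n\le|\xi|<n+1\}$ choose an orthonormal basis of the real space of functions
$\phi\in L^2(\mu)$ with $\phi(-\xi)=\overline{\phi(\xi)}$, and let the $e_k$ be
the Fourier transforms of the measures $\phi\mu$. They are real and bounded,
and
\begin{equation}\label{pars}
\sum_k\Big(\int e_k\,d\nu\Big)^2=\int|\hat\nu|^2\,d\mu
\end{equation}
for every finite signed measure $\nu$.

We consider two classes of operators. In the first, $A_t$ is the generator of a
L\'evy process whose exponent $\psi$ satisfies the sector condition. In the
second, $A_t=\operatorname{div}(a(t,x)\nabla)$ with $a$ symmetric, measurable,
bounded and uniformly elliptic, and we put $\psi(\xi)=|\xi|^2$. Let
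\[
\mathcal K(h)=\int_{\BR^d}\frac{h}{1+h\operatorname{Re}\psi(\xi)}\,\mu(d\xi).
\]

\begin{corollary}\label{iff}
Assume Dalang's condition $\mathcal K(1)<\infty$, and let $g=0$. The following
are equivalent.
\begin{enumerate}
\item[\rm(a)] $\mathcal K$ satisfies \mbox{\rm(\ref{D})}.
\item[\rm(b)] For every continuous one-sided Lipschitz $f:\BR\to\BR$, every
Lipschitz $\sigma:\BR\to\BR$ and every $\varphi$, equation
\mbox{\rm(\ref{spde})} has a unique mild solution at each $z$ with
$\BE_z|\varphi(X_T)|^2<\infty$.
\item[\rm(c)] For every smooth nonincreasing $f:\BR\to\BR$, equation
\mbox{\rm(\ref{spde})} with $\sigma=1$ and $\varphi=0$ has a mild solution at
a.e.\ $z$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $q_\ve\ge0$ be the Fourier transform of $e^{-\ve|\xi|^2}\mu(d\xi)$, and let
$p=P_{t,r}(x,\cdot)$. For $\nu=vp$,
\[
\int|\hat\nu|^2e^{-\ve|\xi|^2}d\mu
=\iint q_\ve(y-y')v(y)v(y')\,p(dy)\,p(dy')
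\le\sup(q_\ve*p)\int v^2\,dp .
\]
Put $k(r)=\int e^{-r\operatorname{Re}\psi}d\mu$. In the L\'evy case,
$q_\ve*p\le k(r-t)$ and $\int|\hat p|^2d\mu=k(2(r-t))$. In the divergence form
case, the density of $p$ lies between constant multiples of two Gaussian
densities with variances comparable to $r-t$, by Aronson's estimates \cite{Ar}.
Since $q_\ve\ge0$, we may insert these bounds into $q_\ve*p$, and into the
double integral with $v=1$. In both cases (\ref{pars}) shows that (\ref{N}) and
(\ref{lower}) hold with $O=\BR^d$,
\[
\kappa(r)=1+Ck(r/C),\qquad\kappa_0(r)=k(Cr)/C .
\]
Hence $K(h)\asymp h+\mathcal K(h)$ and $K_0(h)\asymp\mathcal K(h)$. Now (a)
implies (b) by Theorem \ref{mild}, (b) clearly implies (c), and (c) implies (a)
by Theorem \ref{non}.
\end{proof}

\begin{example}
Let $A_t=\Delta$ on $\BR^2$ and $\mu(d\xi)=(\log(e+|\xi|^2))^{-b}d\xi$, $b>0$.
The density is a completely monotone function of $|\xi|^2$, so the correlation
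is nonnegative. Dalang's condition holds if and only if $b>1$, and then
$\mathcal K(h)\asymp|\log h|^{1-b}$ as $h\to0$. The strong Dalang condition
fails for every $b$. For $b>2$ the equation is well posed for every continuous
monotone drift. For $1<b\le2$ it is well posed for monotone drifts of
polynomial growth and bounded data, but it has no solution for some smooth
nonincreasing drift.
\end{example}

\begin{example}
Let $E$ be arbitrary and let $W$ be space-time white noise, so that $(e_k)$ is
an orthonormal basis of $H$ consisting of bounded functions. Suppose that
$P_{t,r}(x,\cdot)$ has a density $p\le\kappa(r-t)$. By Parseval's identity, the
left-hand side of (\ref{N}) equals $\int p^2v^2\,dm$, so (\ref{N}) holds. Thus
Theorems \ref{main}, \ref{reg} and \ref{mild} apply whenever
$p\le c(r-t)^{-d_s/2}$ with $d_s<2$. This covers one-dimensional divergence
form operators with measurable time-dependent coefficients, the operators
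$\Delta^{\alpha/2}$ on $\BR$ with $\alpha>1$, and the Laplacian on the
Sierpi\'nski gasket.
\end{example}

\end{document}
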